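\documentclass{amsproc}
\usepackage{amssymb,hyperref}
\allowdisplaybreaks
\newcommand{\BC}{\mathbb C}\newcommand{\BR}{\mathbb R}\newcommand{\BZ}{\mathbb Z}
\newcommand{\BE}{\mathbb E}\newcommand{\frO}{\mathcal O}\newcommand{\RN}{\mathrm N}
\newcommand{\SM}{\mathcal M}\newcommand{\SP}{\mathcal P}\newcommand{\SW}{\mathcal W}
\newcommand{\SF}{\mathcal F}\newcommand{\SY}{\mathcal Y}\newcommand{\SU}{\mathcal U}
\newcommand{\SO}{\mathcal S}\newcommand{\SX}{\mathcal X}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ve}{\varepsilon}\newcommand{\la}{\lessapprox}\newcommand{\nd}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\def\sumh{\sideset{}{^h}\sum}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

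\begin{document}
\title[Mollified Moments of Central $L$-values]{Mollified Moments of Central
$L$-values for Maass Forms over Imaginary Quadratic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the spherical Hecke--Maass cusp forms $f$ with parameter $t_f\asymp T$
over an imaginary quadratic field of class number one. We show that the asymptotic
formula of Liu and Qi for the twisted second moment of $L(\frac12,f)$ extends, on
average against arbitrary bilinear coefficients, from twists of norm $T^{2-\ve}$ to
twists of norm $T^{5/2-\ve}$. This raises the harmonic proportion of non-vanishing
central values from $1/3$ to $5/13>38\%$. The new ingredient is a sixth moment
estimate on $\SL_2(\frO)\backslash\SL_2(\BC)$, obtained from decoupling for the cone.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

How often the central values in a family can be shown to be non-zero depends on the
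length of the mollifier that its second moment tolerates. In this paper we lengthen
the mollifier for the spherical Maass forms on a Bianchi group $\PGL_2(\frO)$.

For holomorphic forms with even functional equation, Iwaniec and Sarnak \cite{IS}
obtained the proportion $1/2$. For Maass forms over $\mathbb Q$, S.~Liu \cite{Liu}
obtained a positive proportion, and Balkanova, Huang and S\"odergren \cite{BHS}
obtained $1/2$ of the even forms. Over imaginary quadratic fields, S.-C.~Liu and Qi
\cite{LQ} obtained $1/3$, which to our knowledge is still the best result. Qi
\cite{Qi} has since given an exact formula for the twisted second moment over
$\mathbb Q(i)$. Two questions arise:
\begin{itemize}
\item[(1)] Why does the known argument stop at $1/3$?
\item[(2)] Where can further cancellation be found?
\end{itemize}

The off-diagonal part of the second moment twisted by $m$ is a sum of
$\tau(n)\tau(m-n)$ over the $n\in\frO$ for which $n/m$ is within about $1/T$ of
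$[0,1]$. Counting these $n$ suffices for $\RN(m)<T^{2}$, and this gives $1/3$. It is
also a convexity barrier: a longer mollifier with arbitrary coefficients can serve as
an amplifier, and gives a subconvex bound for any $f$ whose Hecke eigenvalues have
typical size.

We apply the circle method in each sector of angle $1/T$. On the minor arcs, the
exponential sum of $\tau(n)$ over a sector is the value of a function on
$\SL_2(\frO)\backslash\SL_2(\BC)$ at a point of a sparse set. A sixth moment bound
for this function shows that it cannot concentrate there. The major arcs lead to
Hecke $L$-functions, whose fourth moment is controlled by the same bound.

The sixth moment bound rests on the theorem of Bourgain and Demeter \cite{BD}. The
use of the cone to study thin neighbourhoods of circles goes back to Wolff
\cite{Wolff}, and related projection theorems \cite{GGG} enter the work of
Lindenstrauss, Mohammadi and Wang \cite{LMW} on unipotent flows. Sarnak \cite{Sar}
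studied fourth moments of Hecke $L$-functions through Eisenstein series. Our starting
identity is a relative trace formula in the spirit of \cite{RR}; it is a variant of
the formula in \cite{Qi}.

\subsection*{Statement of Results}
Let $F$ be an imaginary quadratic field of class number one, with discriminant $d_F$
and ring of integers $\frO$. Write $\zeta_F(s)=\gamma_1/(s-1)+\gamma_0+\cdots$ and
$\gamma_0'=\gamma_0-\gamma_1\log(4\pi^2/|d_F|)$. Let $f$ run over an orthonormal
basis of spherical Hecke--Maass cusp forms for $\PGL_2(\frO)$, with Laplace
eigenvalue $1+4t_f^2$ and Hecke eigenvalues $\lambda_f(m)$. As in \cite{LQ},
$\sum^h$ carries the weight $\omega_f=1/(2L(1,\mathrm{Sym}^2f))$, and
\[
k(t)=e^{-(t-T)^2/M^2}+e^{-(t+T)^2/M^2},\qquad
\SM_q(m)=\sumh_f k(t_f)\lambda_f(m)L(\tfrac12,f)^q .
\]
Throughout, $M=T^{1-\ve}$ with $\ve>0$ small. Put
\[
\SW=\frac{\sqrt{|d_F|}}{4\pi^{5/2}}MT^2,\qquad
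\SP_2(m)=4\SW\frac{\tau(m)}{|m|}\Big(\gamma_1\log\frac{T^2}{|m|}+\gamma_0'\Big).
\]
By \cite[Theorem 1.1]{LQ}, for $\RN(m)=|m|^2\le T^{2-\ve}$ we have
\begin{align}
\SM_1(m)&=2\SW|m|^{-1}\big(1+O(T^{-2\ve})\big)+O(T^{1+\ve}),\label{LQ1}\\
\SM_2(m)&=\SP_2(m)+O\big(\tau(m)|m|^{-1}MT^{2-\ve/2}+T^{23/14}+|m|T^{1+\ve}\big).
\label{LQ2}
\end{align}
Moreover, $\SM_0(1)\sim\SW$ by the Kuznetsov formula
\cite[Proposition 3.3, Lemma 7.1]{LQ}.

\begin{thm}\label{thm:moment}
Let $\delta>0$ and $Z=T^{5/4-\delta}$, and let $\ve$ be sufficiently small in terms
of $\delta$. For any complex numbers $|a_m|,|b_n|\le1$,
\[
\sum_{0<\RN(m),\,\RN(n)\le Z}\frac{a_mb_n}{|mn|}\big(\SM_2(mn)-\SP_2(mn)\big)
\ll_{F,\delta,\ve} MT^{2-\ve/3}.
\]
\end{thm}

The formula \eqref{LQ2} gives this only for $Z\le T^{1-\delta}$.

\begin{thm}\label{thm:nv}
For every $\ve>0$ there is a $\beta<1$ such that, for large $T$ and
$T^\beta\le\Pi\le T/3$,
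\[
\sumh_{\substack{|t_f-T|\le\Pi\\ L(\frac12,f)\ne0}}1\ \ge\
\Big(\frac5{13}-\ve\Big)\sumh_{|t_f-T|\le\Pi}1 .
\]
\end{thm}

Summing over the dyadic intervals given by $\Pi=T/3$, we obtain the following
improvement of the imaginary quadratic case of \cite[Corollary 1.4]{LQ}.

\begin{cor}
For every $\ve>0$ and large $T$, the forms with $L(\frac12,f)\neq0$ have harmonic
proportion at least $5/13-\ve$ among those with $t_f\le T$.
\end{cor}

We do not reach the proportion $1/2$ known over $\mathbb Q$. It would follow from
Theorem \ref{thm:moment} with $Z=T^{2-\delta}$. But for $f$ with Hecke eigenvalues of
typical size, that statement would imply $L(\frac12,f)\ll t_f^{1/2+\ve}$, far beyond
the Weyl exponent $2/3$. We do not claim that $5/4$ is the limit of the method.

\subsection*{Notation}
We fix a small $\delta$, put $\eta=\delta/100$, and take $\ve$ much smaller than
$\eta$. Implied constants may depend on $F,\delta,\ve$. We write $X\la Y$ for
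$X\ll T^{O(\ve)}Y$, with an absolute constant in the exponent. A quantity is
\emph{negligible} if it is $O(T^{-N})$ for every $N$. All size parameters and their
inverses are $T^{O(1)}$. A smooth function is \emph{admissible} if it is supported in
a fixed compact subset of its domain and each of its derivatives is uniformly bounded.
A choice of this set and these bounds is a \emph{class}. We fix an admissible $V_0$ on
$\BR_+$ with $V_0(x)=V_0(1/x)$ and $\sum_{j\in\BZ} V_0(2^jx)=1$.

\part{Preliminaries}

\section{Number Theoretic Notation}

\subsection{Basic Notions}
Sums over $(n)$ run over non-zero ideals, and sums over $n$ over elements of $\frO$.
Put $e(x)=e^{2\pi ix}$ and $e[z]=e(2\Im z/\sqrt{|d_F|})$. The lattice $\frO$ is
self-dual for the pairing $e[zz']$.

\begin{lem}\label{lem:count}
The number of non-zero $n,n'\in\frO$ with $|n|\le X$, $|n'|\le Y$ and
$|\Im n\bar n'|\le B$ is $\la XY(1+B)$.
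\end{lem}
\begin{proof}
Assume $X\le Y$. Write $n=qn_0$, with $q$ a positive integer and $n_0$ primitive in
the $\BZ$-lattice $\frO$. Then $\Im n\bar n'$ takes $O(1+B)$ values, each for
$O(Y/|n_0|)$ elements $n'$. Now sum over $|n_0|\le X/q$ and over $q$.
\end{proof}

\subsection{Ramanujan Sums}
Let $r_c(n)=\sum_{a\in(\frO/c)^\times}e[an/c]=\sum_{(d)\mid(c,n)}\mu(c/d)\RN(d)$.

\begin{defn}
A \emph{block} of size $R$ and level $C$, where $1\ll C\ll R$, is a function
\[
b(n)=\sum_{(c)}\frac{r_c(n)}{\RN(c)}\,\rho\Big(\frac{\RN(c)}C,\frac{|n|}R\Big)
\]
with $\rho$ admissible on $\BR_+^2$.
\end{defn}

Opening $r_c(n)$ gives
\begin{equation}\label{eq:open}
b(n)=\sum_{(d)\mid n,\ \RN(d)\ll C}\beta_d(|n|/R)
\end{equation}
with admissible $\beta_d$. In particular $b(n)\la1$. Conversely, since
$\sum_{(c)\mid d}r_c(n)=\RN(d)1_{d\mid n}$, for any function $\Omega$ we have
\begin{equation}\label{eq:ram}
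\sum_{(d)\mid n}\Omega(\RN(d))=\sum_{(c)}\frac{r_c(n)}{\RN(c)}
\sum_{(q)}\frac{\Omega(\RN(cq))}{\RN(q)} .
\end{equation}
Take $\Omega(x)=2V(x/|n|)$, where $V$ is smooth, $V(x)+V(1/x)=1$, and $V(x)=0$ for
$x\ge2$. The left side is then $\tau(n)$. Hence, on $|n|\asymp R$, the function
$\tau(n)/\log T$ is a sum of $O(\log T)$ blocks of size $R$.

\subsection{Hecke Characters}
Let $\chi_l(n)=(n/|n|)^l$. Let $\SX(C,K)$ be the set of Hecke characters
$\psi=\chi\chi_l$, where $0<|l|\le K$ and $\chi$ is primitive to a modulus
$\mathfrak f$ of norm at most $C$. Their $L$-functions are entire. S\"ohne's theorem
\cite[p.~227]{Soh} (see also \cite[\S1.1]{Wu}) gives
$L(\frac12+it,\psi)\ll\mathbf C^{1/6+\ve}+\RN(\mathfrak f)^{1/2+\ve}$, where
$\mathbf C$ is the analytic conductor. Thus
\begin{equation}\label{eq:weyl}
|L(\tfrac12+it,\psi)|^2\la(CK^2)^{1/3}\qquad(C,|t|\le K).
\end{equation}

\begin{lem}\label{lem:blockL}
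Let $b$ be a block of size $R$, let $g,q\in\frO$ be non-zero, and let
$\psi\in\SX(C,K)$. Up to a negligible error,
\[
\sum_{(n,q)=1}b(gn)\psi(n)\RN(n)^{-it}\la\frac R{|g|}
\int_{|t'-t|\le T^\ve}|L(\tfrac12+it',\psi)|^2\nd t'.
\]
\end{lem}
\begin{proof}
Apply Mellin inversion to both variables of $\rho$, and use
\[
\sum_{(c)}r_c(n)\RN(c)^{-1-s}=\zeta_F(1+s)^{-1}\sum_{(d)\mid n}\RN(d)^{-s}.
\]
Move $s$ to $\Re s=0$, where $1/\zeta_F(1+s)\ll\log(2+|s|)$. The Dirichlet series in
$n$ is $L(s'+it,\psi)L(s'+s+it,\psi)$ times a polynomial Euler factor at the primes
dividing $gq$. This factor is $\la1$ for $\Re s'\ge\frac12$. Move $s'$ to
$\Re s'=\frac12$.
\end{proof}

\section{Periods and Choice of Weight Function}

Write the points of hyperbolic $3$-space as $z+yj$. The Fourier expansion and the
Rankin--Selberg formula in \cite[\S3]{LQ}, together with
$\int_0^\infty K_{2it}(x)\nd x=\pi/(2\cosh\pi t)$, give
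\begin{equation}\label{eq:period}
\Big|\int_0^\infty f(yj)\frac{\nd y}y\Big|^2
=c_F\,\omega_fL(\tfrac12,f)^2\,\frac{\tanh\pi t_f}{t_f}
\end{equation}
with a constant $c_F>0$. We use the point-pair invariant
\[
\kappa(\cosh r)=-\frac{\phi''(r)}{2\pi^2\sinh r},\qquad
\phi(r)=\sqrt\pi Me^{-M^2r^2}\sin2Tr .
\]
Its Selberg transform is
\[
k^\flat(t)=\frac{2\pi}{t}\int_0^\infty\kappa(\cosh r)\sin(2tr)\sinh r\nd r
=t\big(e^{-(t-T)^2/M^2}-e^{-(t+T)^2/M^2}\big).
\]
Thus $k^\flat(t)\tanh(\pi t)/t-k(t)$ is negligible and decays exponentially. We also
have
\begin{equation}\label{eq:kappa}
\kappa^{(j)}(\cosh r)\ll_j T^{4+2j}e^{-M^2r^2/2}.
\end{equation}

\part{Analysis of Integrals and Exponential Sums}

\section{Properties of the Orbital Integral}

For $z=x+iy\ne0,1$, put $r_0=|z|$ and $r_1=|1-z|$, and define
\begin{equation}\label{eq:Phi}
\begin{split}
\Phi(z)&=\frac12\iint_{\BR^2}\kappa(r_0\cosh u+r_1\cosh v)\nd u\nd v\\
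&=2\iint_{\BR^2}\frac{\kappa(r_0+r_1+p^2+q^2)}
{\sqrt{(2r_0+p^2)(2r_1+q^2)}}\nd p\nd q .
\end{split}
\end{equation}
For $U\ge1$ let $W_U(z)=T^{-2}U^{-1/2}\Phi(z)V_0(Ur_0/r_1)$.

\begin{lem}\label{lem:Phi}
\emph{(1)} $\Phi(z)$ is negligible, with rapid decay in $z$, unless
$r_0+r_1-1\le T^{-2+3\ve}$. In that case $W_U(z)\la1$, and on the support of $W_U$ we
have $r_0\asymp1/U$, $r_1\asymp1$ and $y\la1/(T\sqrt U)$.

\emph{(2)} Let $U\le T^{1/2}$. The derivatives of $W_U$ of order $j$ in the variables
$Ux$ and $T\sqrt Uy$ are $\ll T^{O((j+1)\ve)}$.

\emph{(3)} Let $U\le T^{1/2}$, and let $V(z)$ be an admissible function of $Ur_0$ or
of $r_1$. The angular mean of $VW_U$ is $\la T^{-2}U^{1/2}$ on every circle centred at
$0$, and $\la T^{-2}U^{-1/2}$ on every circle centred at $1$.
\end{lem}
\begin{proof}
Parts (1) and (2) follow from \eqref{eq:kappa}, \eqref{eq:Phi} and
\[
r_0+r_1-1=y^2\big((r_0+x)^{-1}+(r_1+1-x)^{-1}\big).
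\]
In (3) we must save a factor $T$ over the trivial bound. Use
$\sigma=\pm\sqrt{r_0+r_1-1}$ as coordinate on the circle. If the circle is centred at
$i\in\{0,1\}$, its angle $\varphi$ satisfies
$4r_i\sin^2(\varphi/2)=\sigma^2(2-2r_i+\sigma^2)$. So in the range
$\sigma,p,q\la1/T$, the derivative $\mathrm d\varphi/\mathrm d\sigma$, the cut-offs
and the denominator in \eqref{eq:Phi} are constant up to relative errors $\la U/T^2$.
The leading term is therefore a multiple of
\[
\iiint\kappa(1+\sigma^2+p^2+q^2)\nd\sigma\nd p\nd q
=\mathrm{const}\int_{\BR}\phi''(r)\sinh(r/2)\nd r,
\]
which is negligible.
\end{proof}

\section{Farey Fractions in Tubes}

For $0<B\le A$, let $w_{C,A,B}(\alpha,\theta)$ be the number of reduced fractions
$z=a/c\in F$ such that
\[
s:=\sqrt C/|c|\ge1,\qquad|\alpha-z|\le As,\qquad|\Im e^{i\theta}(\alpha-z)|\le Bs^2 .
\]
Let $\BE$ be the mean over $\alpha\in\BC/\frO$ and $\theta\in\BR/2\pi\BZ$. Write
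$w^{(j)}=w(w-1)\cdots(w-j+1)$.

\begin{lem}\label{lem:farey}
With $w=w_{C,A,B}$ and $\nu=C^2AB$, we have
\[
\BE w\la\nu,\qquad\BE w^{(2)}\la\nu^2,\qquad\BE w^{(3)}\la\nu^3+C^3A^2B^2 .
\]
\end{lem}
\begin{proof}
We count tuples of distinct $z_i=a_i/c_i$ modulo translation by $\frO$. Order them so
that $s_1$ is smallest, and place the $s_i$ and $d_i=|z_i-z_1|\ll As_i$ in dyadic
ranges. For each $\theta$, the possible $\alpha$ have measure $O(ABs_1^3)$. There are
$O(C^2s_1^{-4})$ fractions $z_1$, which proves the first bound. For $i\ge2$, the
angle $\theta$ must be within $O(\vartheta_i)$ of $-\arg(z_i-z_1)$ modulo $\pi$, where
$\vartheta_i=Bs_i^2/d_i$.

A pair is determined, up to $\RN(q)$ choices, by $c_1$, $c_2$ and $a_2c_1-a_1c_2$,
all of which are divisible by $q=(c_1,c_2)$. So there are
$O(C^4d_2^2(s_1s_2)^{-4})$ pairs. Multiplying by $ABs_1^3\vartheta_2$ gives
$O(\nu^2)$.

For a triple put $n_i=(z_i-z_1)c_1c_2c_3\in\frO\smallsetminus\{0\}$. Then
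$|n_2n_3|\asymp D:=d_2d_3C^3(s_1s_2s_3)^{-2}$, and the triple contributes only if
$\Im n_2\bar n_3\ll D\max\vartheta_i$. Since $c_3\mid n_2$, $c_2\mid n_3$ and
$c_1\mid n_2-n_3\neq0$, the pair $(n_2,n_3)$ determines the $c_i$ in $\la1$ ways. It
then determines the triple in at most $\RN(q)$ ways, where $q=(c_1,c_2,c_3)$, and
$q^2$ divides $n_2$ and $n_3$. By Lemma \ref{lem:count} there are
$\la D(1+D\max\vartheta_i)$ triples. Multiplying by $ABs_1^3\min\vartheta_i$ gives at
most
\[
ABs_1^3\big(D\sqrt{\vartheta_2\vartheta_3}+D^2\vartheta_2\vartheta_3\big)
\ll C^3A^2B^2+\nu^3.\qedhere
\]
\end{proof}

Let $\SY=\SL_2(\frO)\backslash\SL_2(\BC)$, with its invariant probability measure. For
$g\in\SY$, let $\Lambda_g$ be the set of primitive row vectors of $\frO^2g$. The
Hermitian form $h(v)=\Im\bar v_1v_2$ is invariant under $\SL_2(\BR)$. For $K\ge1$, let
$N_{Q,K}(g)$ count the $v\in\Lambda_g/\frO^\times$ with $|v|^2\le Q$ and
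$|h(v)|\le Q/K$.

Two distinct such vectors have determinant at least $1$ in modulus. So those with
$|v|^2\asymp Q'$ give points of $\mathbb P^1(\BC)$ that are $\gg1/Q'$ apart and lie
within $O(Q/(KQ'))$ of a circle. Hence
\begin{equation}\label{eq:spacing}
N_{Q,K}\la(1+Q)(1+Q/K),\qquad\text{and }N_{Q,K}\le1\text{ if }Q<1 .
\end{equation}

For $P>0$ put
\[
g_P(\alpha,\theta)=\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}
\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix},\qquad\lambda^{-2}=Pe^{i\theta}.
\]
Up to units, its primitive vectors are $(0,\lambda^{-1})$ and
$v_{a/c}=(\lambda c,\lambda^{-1}(c\alpha-a))$. Therefore
\begin{equation}\label{eq:dict}
N_{Q,K}(g_P(\alpha,\theta))-w_{QP,\,1/P,\,1/(KP)}(\alpha,\theta)\in\{0,1\}.
\end{equation}
Let $\SU$ be the set of $u\in\SL_2(\BC)$ whose entries are $O(1)$ and have imaginary
parts $O(1/K)$. For $u\in\SU$, the Hermitian form $h(vu)-h(v)$ has coefficients
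$O(1/K)$. In particular $N_{Q,K}(gu)\le N_{O(Q),K}(g)$.

\begin{lem}\label{lem:unfold}
Let $\Omega=\{v:P\le|v|^2\le2P,\ |h(v)|\le P/K\}$. For $\Psi\ge0$ on $\SY$,
\[
\BE\inf_{u\in\SU}\Psi(g_Pu)\ll\frac K{P^2}\int_\SY\Psi(g)\,\#(\Lambda_g\cap\Omega)\nd g
\ll\BE\sup_{u\in\SU}\Psi(g_Pu).
\]
\end{lem}
\begin{proof}
The integral unfolds to a constant multiple of
\[
\int_\Omega\int_{\BC/\frO}
\Psi\Big(\begin{pmatrix}1&\alpha\\0&1\end{pmatrix}g_v\Big)\nd\alpha\nd v,
\]
where $g_v\in\SL_2(\BC)$ is any matrix with bottom row $v$. Let $e^{i\theta/2}$ be the
phase of the larger coordinate of $v$. Then $\lambda v$ has length $\asymp1$ and
imaginary part $O(1/K)$, so it is the bottom row of some $u\in\SU$. We take
$g_v=\mathrm{diag}(\lambda,\lambda^{-1})u$. The set $\Omega$ has volume
$\asymp P^2/K$, and $\theta$ is equidistributed because $\Omega$ is invariant under
scalars of modulus one.
\end{proof}

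\begin{cor}\label{cor:six}
Let $N(g)$ count the $v\in\Lambda_g/\frO^\times$ with $|v|^2\asymp Q$ and
$h(v)\ll Q/K$, and put $\nu=Q^2/K$. Then
\[
\int_\SY N^6\la\nu+(1+Q)^2(1+Q/K)^2(\nu^4+\nu^2/K).
\]
\end{cor}
\begin{proof}
Apply Lemma \ref{lem:unfold} for $O(1)$ values $P\asymp Q$. With $\Psi=1$ it gives
$\int N\ll\nu$. With $\Psi=1_{N\geq 1}(N-1)^{(3)}$, together with \eqref{eq:dict} and
Lemma \ref{lem:farey}, it gives $\int N^{(4)}\la\nu(\nu^3+\nu/K)$. Now use
$N^6\ll N+N^2N^{(4)}$ and \eqref{eq:spacing}.
\end{proof}

\section{Decoupling on the Space of Lattices}

We use \cite[Theorem 1.2]{BD} in the following form. Take $O(J)$ boundedly
overlapping sectors of aperture $O(1/J)$ on a truncated circular cone in $\BR^3$.
Suppose that $\widehat F_j$ is supported in the $O(J^{-2})$-neighbourhood of the
$j$-th sector. Then
\begin{equation}\label{eq:BD}
\Big\|\sum_jF_j\Big\|_6^6\ll J^\ve\Big(\sum_j\|F_j\|_6^2\Big)^3
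\ll J^{2+\ve}\sum_j\|F_j\|_6^6 .
\end{equation}
The inequality is invariant under dilations.

\begin{defn}
A \emph{wave} of type $(K,H)$ is a function
\[
\varphi(v)=\int_0^\infty a(v/\sqrt Q,\xi)\,e(\xi Hh(v))\nd\xi,\qquad Q=K/H,
\]
with $a$ admissible on $(\BC^2\smallsetminus0)\times\BR_+$. Put
$\Theta\varphi(g)=\sum_{v\in\Lambda_g}\varphi(v)$.
\end{defn}

Note that $\varphi(v)\ll_N(1+H|h(v)|)^{-N}$.

\begin{prop}\label{prop:L6}
Let $H\gg1$ and $K\ge\max\{H^{8/5},T^\ve\}$. Let $\Theta^*=\sup|\Theta\varphi|$, the
supremum being over the waves of type $(K,H)$ in a given class. Then
\[
\int_\SY(\Theta^*)^6\la(K/H^2)^3H^{4/5}.
\]
\end{prop}
\begin{proof}
By expanding $a$ in a Fourier series, it suffices to bound $\|\Theta\varphi\|_6$
uniformly over a larger class. We claim that for $1\le J\le K^{1/4}$, up to a
negligible error,
\begin{equation}\label{eq:step}
\|\Theta\varphi\|_6^6\ll J^{3+\ve}\sup_{\varphi'}\|\Theta\varphi'\|_6^6,
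\end{equation}
where $\varphi'$ runs over a class of waves of type $(K/J,H)$.

Grant this. A bounded number of applications lowers $K$ to
$L=\max\{H^{8/5},T^\ve\}$, at the cost of a factor $\la(K/L)^3$. If $L=H^{8/5}$, we
apply Corollary \ref{cor:six} with $Q=H^{3/5}$ and with $LT^{-\ve}$ in place of $K$.
Then $\nu\la H^{-2/5}$, so the remaining integral is $\la H^{-2/5}$. If $L=T^\ve$,
then $H\la1$, and the remaining integral is $\la1$ by \eqref{eq:spacing}. In both
cases the proposition follows.

We now prove \eqref{eq:step}, and may assume that $J$ is large. The part of $\varphi$
with $|h(v)|\gg Q/J$ is negligible, since $HQ/J\ge K^{3/4}$. The remaining $v$ lie
within $O(1/J)$ of the real circle in $\mathbb P^1(\BC)$. Take $O(J)$ equally spaced
rotations $\varrho_j\in\mathrm{SO}(2)$. Say that an amplitude $a_j$ has \emph{index}
$j$ if $a_j((v_1,v_2/J)\varrho_j,\xi)$ is admissible and supported on $|v_1|\asymp1$.
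By a partition of unity we may take $a=\sum_ja_j$. The matrix
$\mathrm{diag}(J^{1/2},J^{-1/2})\varrho_j$ lies in $\SL_2(\BR)$, and it transforms a
wave with amplitude of index $j$ into a wave of type $(K/J,H)$.

Let
\[
\mathbf q(v)=\big(|v_1|^2-|v_2|^2,\ 2\Re\bar v_1v_2,\ |v|^2\big),\qquad
\text{so that}\quad\mathbf q_3^2-\mathbf q_1^2-\mathbf q_2^2=4h^2 .
\]
The group $\SL_2(\BC)$ is transitive on Hermitian forms of given negative
determinant. So for small $\mathbf x\in\BR^3$ there are
$u_{\mathbf x}\in\SL_2(\BC)$ and $s(\mathbf x)>0$, smooth in $\mathbf x$ and equal to
$1$ at $0$, such that
\[
h(vu_{\mathbf x})=s(\mathbf x)\big(h(v)+\mathbf x\cdot\mathbf q(v)\big).
\]
Let $c>0$ be small. For $|\mathbf x|\le c/J$, the substitution
$(v,\xi)\mapsto(vu_{\mathbf x},\xi/s(\mathbf x))$ and its inverse preserve amplitudes
of index $j$, and they depend smoothly on $J\mathbf x$. Expand in a Fourier series in
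$J\mathbf x$. This bounds $|\Theta\varphi(gu_{\mathbf x})|$ by a combination, with
summable coefficients, of expressions $|\sum_jF_j(g,\mathbf x)|$. Here
\[
F_j(g,\mathbf x)=\sum_{v\in\Lambda_g}\int a_j'(v/\sqrt Q,\xi)\,
e\big(\xi H(h(v)+\mathbf x\cdot\mathbf q(v))\big)\nd\xi,
\]
and $a'_j$ has index $j$ and does not depend on $\mathbf x$.

For fixed $g$, the frequencies $\xi H\mathbf q(v)$ of $F_j$ lie in $K$ times a set of
the kind required in \eqref{eq:BD}. This remains true after multiplication by
$\gamma(K\mathbf x/J^2)$, where $\gamma$ is a Schwartz function with $\widehat\gamma$
compactly supported and $|\gamma|\ge1$ on the unit ball. By invariance of the measure,
$\|\Theta\varphi\|_6^6$ is the mean of $\int_\SY|\Theta\varphi(gu_{\mathbf x})|^6\nd g$
over $|\mathbf x|\le J^2/K$. Applying \eqref{eq:BD} for each $g$, we bound it by the
supremum over the $a_j'$ of
\[
J^{2+\ve}\sum_j\Big(\frac K{J^2}\Big)^3\int_{\BR^3}|\gamma(K\mathbf x/J^2)|^6
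\int_\SY|F_j(g,\mathbf x)|^6\nd g\nd\mathbf x .
\]
The range $|\mathbf x|>c/J$ is negligible, by \eqref{eq:spacing} and
$K/J^3\ge K^{1/4}$. For $|\mathbf x|\le c/J$, undoing the substitution shows that
$F_j(\cdot,\mathbf x)$ is a right translate of some $\Theta\varphi'$. This proves
\eqref{eq:step}.
\end{proof}

\section{Exponential Sums over Sectors}

Let $K\ge T^{1/2}$. Fix an admissible $V$ on $\BR$ that equals $1$ on $[-1,1]$. For
$b(n)$ supported on $|n|\asymp R$, define
\[
S_b(\alpha,\theta)=\frac{\sqrt K}R\sum_nb(n)V\big(K\arg(ne^{-i\theta})\big)e[n\alpha].
\]
Norms are taken with respect to $\BE$. If $b\la1$, then $\|S_b\|_2\la1$ by Parseval's
identity.

\begin{prop}\label{prop:sector}
Let $b$ be a block of size $R$ and level $C$. Put $H=R/C$ and $\varpi=R^2/K^3$.

\emph{(1)} We have
$\displaystyle\varpi\|S_b\|_4^4\la\Big(\frac{R^2}{CK^2}\Big)^2+\frac{R^2}{KH^3}+\frac R{K^2}$.

\emph{(2)} Suppose that $H^{8/5}\le K$, and put $D=H^{4/5}$. Then $S_b=S'+S''$ with
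\[
\|S'\|_6^6\la D/\varpi,\qquad\|S''\|_4^4\la D^{2/3}(1+1/\varpi)^{1/3}.
\]
Consequently $\varpi\|S_b\|_4^4\la(\varpi D)^{1/2}+\varpi D$.
\end{prop}
\begin{proof}
Put $P=R/K$, $Q=K/H$ and $\nu=K/H^2$. Open $r_c(n)$ and apply Poisson summation to
$n$, in the coordinates $n=Re^{i\theta}(\xi+i\xi'/K)$. This gives
\[
S_b=\nu^{-1/2}\sum_{a/c\in F}\iint G\Big(\frac{\RN(c)}C,\xi,\xi'\Big)
e[i(\xi Ky+\xi'x)]\nd\xi\nd\xi',
\]
where $x+iy=Pe^{i\theta}(\alpha-a/c)$ and $G$ is admissible on $\BR_+^2\times\BR$. The
double integral is $\ll_N(1+|x|+K|y|)^{-N}$.

(1) Up to a negligible error, $S_b\ll\nu^{-1/2}w$ with
$w=w_{O(C),\,T^\ve K/R,\,T^\ve/R}$. By \eqref{eq:spacing} and \eqref{eq:dict},
$w^4\la w+Qw^{(3)}$. So Lemma \ref{lem:farey} gives
\[
\|S_b\|_4^4\la\nu^{-1}+Q\nu+Q\nu^{-2}C^3K^2R^{-4},
\]
which is (1).

(2) For $v=v_{a/c}$ we have $v_2/v_1=x+iy$, $|v_1|^2/Q=\RN(c)/C$ and
$Ky=Hh(v)Q/|v_1|^2$. Discard the negligible range $|y|\gg1$, split the range of $x$
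smoothly into unit intervals, and rescale $\xi$. Up to a negligible error,
\[
S_b(\alpha,\theta)=\nu^{-1/2}\sum_{j\in\BZ}(1+j^2)^{-1}
\Theta\varphi_j\big(g_P(\alpha-je^{-i\theta}/P,\theta)\big)
\]
with waves $\varphi_j$ of type $(K,H)$ in one class. Translations of $\alpha$ preserve
$\BE$, so it suffices to decompose $S=\nu^{-1/2}\Theta\varphi(g_P)$.

For $u\in\SU$, the function $\varphi(vu^{-1})$ is again a wave of type $(K,H)$. Hence
$|\Theta\varphi(g)|\le\Theta^*(gu)$ for a suitable class. Also, by \eqref{eq:dict},
\[
\#(\Lambda_{g_Pu}\cap\Omega)\ll1+w_0,\qquad w_0=w_{O(P^2),\,1/P,\,1/(KP)} .
\]
Apply Lemma \ref{lem:unfold} to
$\Psi=(\Theta^*)^6/\max\{1,\#(\Lambda_g\cap\Omega)\}$. Since $P^2/K=\varpi$,
Proposition \ref{prop:L6} yields
\[
\BE\,\frac{|S|^6}{1+w_0}\la\frac D\varpi .
\]
Let $S'$ and $S''$ be the parts of $S$ on $w_0=0$ and on $w_0\ge1$. The bound for $S'$
is immediate. By H\"older's inequality,
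$\|S''\|_4^4\la(D/\varpi)^{2/3}(\BE w_0^2)^{1/3}$, and $\BE w_0^2\la\varpi+\varpi^2$
by Lemma \ref{lem:farey}.

Finally, at every point either $|S_b|\le2|S'|$ or $|S_b|\le2|S''|$. Hence
$\|S_b\|_4^4\ll\|S_b\|_2\|S'\|_6^3+\|S''\|_4^4$, which gives the last assertion.
\end{proof}

\section{Mean Values for Hecke Characters}

In this section $K\ge T^{1/2}$ and $1\le C,U\le K$. Put
\[
\SF=C^2KU,\qquad\langle G\rangle=\sum_{\psi\in\SX(C,K)}\int_{-U}^UG(\psi,t)\nd t .
\]

\begin{lem}\label{lem:sieve}
Let $b(n)\la1$ be supported on $|n|\asymp R$, and put
\[
I=R^{-2}\Big\langle\Big|\sum_n b(n)\psi(n)\RN(n)^{-it}\Big|^2\Big\rangle .
\]

\emph{(1)} $I\la\SF+CR^2$.

\emph{(2)} $I\la1+R^2\,\BE(w|S_b|^2)$, where $w=w_{C,\,T^\ve K/R,\,T^\ve U/R}$.

\emph{(3)} $I\la(1+K/R)^2(R^2+C^3KU)$.
\end{lem}
\begin{proof}
(1) Include all characters to each modulus $c$. Majorize the ranges of $l$ and $t$ by
functions with compactly supported Fourier transform. This gives
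\[
R^2I\la KU\sum_{\RN(c)\le C}\RN(c)\,
\#\{(n,n'):c\mid n',\ n'\ll R/U,\ \Im n\bar n'\ll R^2/K\},
\]
where $|n|\asymp R$. The terms with $n'=0$ contribute $O(\SF R^2)$. For the others,
use the divisor bound and Lemma \ref{lem:count}.

(2) As in the classical large sieve, Gauss sums allow us to replace the primitive
$\chi(n)$ by $e[nz]$, where $z=a/c\in F/\frO$ is reduced and $\RN(c)\le C$. Let
$G(u)=V_1(K\arg u)V_1(U\log|u|)$, with $V_1\ge0$ a fixed narrow bump at $0$. By
Plancherel's formula on $\BC^\times$, as in Gallagher's lemma \cite{Gal}, the
contribution of $z$ to $R^2I$ is
\[
\ll K^2U^2\iint_{r\asymp R}\Big|\sum_nb(n)e[nz]G(ne^{-i\theta}/r)\Big|^2
\frac{\nd r}r\nd\theta .
\]
Take $\theta=0$ for notation, and write $G(n/r)=\int G_r(\beta)e[(n-r)\beta]\nd\beta$.
Both $G_r$ and $r\partial_rG_r$ are $O(R^2/(KU))$. They decay rapidly outside the
rectangle $\mathcal R$ given by $|\Re\beta|\le T^\ve K/(2R)$ and
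$|\Im\beta|\le T^\ve U/(2R)$. The inner sum equals
\[
RK^{-1/2}\int S_b(z+\beta,0)G_r(\beta)e[-r\beta]\nd\beta .
\]
Remove the dependence of $G_r$ on $r$ by the fundamental theorem of calculus. Then
apply Cauchy's inequality in $\Re\beta$ and Plancherel's formula in $r$. The
$r$-integral is
\[
\la\frac{R^2}K\cdot\frac K{R^2}\Big(\frac{R^2}{KU}\Big)^2
\int_{\mathcal R}|S_b(z+\beta,0)|^2\nd\beta ,
\]
up to a negligible error. Integrating over $\theta$ and summing over $z$ proves (2).

(3) For each $\theta$, Parseval's identity gives $\int|S_b|^2\nd\alpha\la1+K/R$. Let
$A,B$ be the dimensions in $w$, and let $w'=w_{C,2A,2B}$. Then
$w'(\cdot,\theta)\ge\max_\alpha w(\alpha,\theta)$ on a subset of $\BC/\frO$ of
measure $\gg AB(1+A)^{-2}$. By Lemma \ref{lem:farey},
\[
\BE\max_\alpha w^3\ll1+\frac{(1+A)^2}{AB}\,\BE w'^{(3)}\la(1+A)^2(1+C^3AB)^2 .
\]
Now (3) follows from (2) and H\"older's inequality.
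\end{proof}

\begin{prop}\label{prop:fourth}
We have $\langle|L(\frac12+it,\psi)|^4\rangle\la\SF^{2/3}K+C\SF$.
\end{prop}
\begin{proof}
In this proof, $L^p$-norms refer to $\sum_\psi\int_\BR(1+|t|/U)^{-N}\nd t$. We take
$N$ so large that $|t|>UT^\ve$ may be ignored. Let
$\mathfrak L=\|L(\frac12+it,\psi)\|_4$, and put
\[
z_Y=\sum_{(n)}\psi(n)\RN(n)^{-1/2-it}V_0(\RN(n)/Y),\qquad Y_0=T^{3\ve}\sqrt C K .
\]
Mellin inversion gives $\|z_Y\|_4\ll\mathfrak L$ for every $Y$. The approximate
functional equation \cite[Theorem 5.3]{IK}, with its weight separated by Mellin
inversion, gives
\[
\mathfrak L\ll1+\log T\,\max_{Y\le Y_0}\|z_Y\|_4 .
\]

Let $E=T^\ve$ and $\Delta=\max_{Y\le Y_0}\|z_Y^2-z_{Y/E}z_{YE}\|_2$. We may assume that
$\mathfrak L$ is large and $\Delta\le\mathfrak L^2$, as otherwise
\eqref{eq:LD} below is trivial. For $Y\le Y_0$,
\[
(\|z_Y\|_4/\mathfrak L)^2\ll\|z_{Y/E}\|_4/\mathfrak L+\Delta/\mathfrak L^2 ,
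\]
and $z_Y=0$ for small $Y$. After $j=O(1/\ve)$ iterations we obtain
$\|z_Y\|_4/\mathfrak L\ll(\Delta/\mathfrak L^2)^{2^{-j}}$. Hence
\begin{equation}\label{eq:LD}
\mathfrak L^4\la1+\Delta^2 .
\end{equation}

The coefficient of $\psi(n)\RN(n)^{-1/2-it}$ in $z_Y^2-z_{Y/E}z_{YE}$ is
$\sum_{(d)\mid n}\Omega(\RN(d)/Y)$, where
\[
\Omega(x)=V_0(x)V_0(y/x)-V_0(Ex)V_0(y/(Ex)),\qquad y=\RN(n)/Y^2 .
\]
It is supported on $|n|\asymp Y$. If $Y^2<\SF$, then Lemma \ref{lem:sieve} (1) bounds
the square of its $L^2$-norm by $\la C\SF$.

Now let $\SF\le Y^2\le Y_0^2$. For admissible $V_1$, Mellin inversion shows that
\[
\sum_{(q)}\frac{V_1(x\RN(q))}{\RN(q)}=\gamma_1\int_0^\infty V_1(u)\frac{\nd u}u+O_N(x^N),
\]
and that all derivatives of this sum in $\log x$ are bounded. The two main terms
coming from $\Omega$ cancel. So by \eqref{eq:ram} the coefficient is, up to a
negligible error, a sum of $O(\log T)$ blocks $b$ of size $R=Y$ and level
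$\gg Y/E^2$. For these blocks $H\la1$.

Apply Lemma \ref{lem:sieve} (2), and put $\nu=\SF/R^2\le1$. By Lemma \ref{lem:farey},
$\BE w^2\la\nu$. Since $R^2\la CK^2$, we also have $\varpi\la\nu$. H\"older's
inequality and Proposition \ref{prop:sector} (2) give
\[
R^2\,\BE(w|S_b|^2)\la R^2\big(\nu^{2/3}\varpi^{-1/3}+\nu^{1/2}\varpi^{-1/6}\big)
\la R^2\nu^{2/3}\varpi^{-1/3}=\SF^{2/3}K .
\]
Thus $\Delta^2\la\SF^{2/3}K+C\SF$, and \eqref{eq:LD} completes the proof.
\end{proof}

\part{The Twisted and Mollified Moments}

\section{Setup: Application of the Pre-trace Formula}

\begin{prop}\label{prop:setup}
There is a constant $c_F'$ such that, for $0<\RN(m)\le T^3$,
\begin{multline*}
\SM_2(m)=\SP_2(m)+\frac{c_F'}{|m|}\sum_{n\ne0,m}\tau(n)\tau(m-n)\Phi(n/m)\\
+O\Big(\frac{\tau(m)}{|m|}MT^{2-\ve/2}\log T+T^{5/3+O(\ve)}\Big).
\end{multline*}
\end{prop}
\begin{proof}
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ run over the
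integral matrices with $\det\gamma\in m\frO^\times$, modulo scalar units. Let
$Y=T^{20}$. Let $\chi(y)=\chi(1/y)$ be a cut-off, smooth on the scale $1$ in $\log y$,
equal to $1$ on $[1/Y,Y]$ and supported in $[1/(2Y),2Y]$. We evaluate
\[
\frac1{|m|}\iint\sum_\gamma\kappa\Big(\frac{|a|^2s+|d|^2/s+|b|^2/s'+|c|^2s'}{2|m|}\Big)
\chi(y)\chi(y')\frac{\nd y\nd y'}{yy'},
\]
where $s=y/y'$ and $s'=yy'$. The argument of $\kappa$ is the hyperbolic cosine of the
distance from $\gamma(yj)$ to $y'j$.

\emph{The spectral side.} Expand by the pre-trace formula \cite[Chapter 6]{EGM}. The
spectrum outside $|t-T|\le T/2$ is negligible. For the remaining cusp forms, $\chi$
may be removed because $f$ decays rapidly. By \eqref{eq:period}, they contribute
$c_F\SM_2(m)$ up to a negligible error.

For the Eisenstein series, the constant terms $y^{1\pm2it}$ have negligible integral
against $\chi$, by partial integration. By Mellin inversion, the rest integrates to
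the regularized period up to a negligible error. As in \eqref{eq:period}, the square
of this period is $\ll t^{-1}|\zeta_F(\frac12+it)|^4|\zeta_F(1+2it)|^{-2}$. The
Eisenstein contribution is therefore
\[
\la\int_{T/2}^{2T}|\zeta_F(\tfrac12+it)|^4\nd t\la T^{5/3}.
\]
Here we used the Weyl bound and the fourth moment for each of the two Dirichlet
factors of $\zeta_F$.

\emph{The terms with $abcd\ne0$.} By \eqref{eq:kappa}, the cut-offs may be removed.
The integral is then $\Phi(ad/\det\gamma)$. The number of $\gamma$ with
$ad/\det\gamma=n/m$ is $|\frO^\times|^2\tau(n)\tau(m-n)$.

\emph{The remaining terms.} The terms with $ad=0$ and with $bc=0$ contribute equally.
In the latter case there are $|\frO^\times|\tau(m)$ pairs $(a,d)$. Fix one, and put
$e^u=s|a/d|$, so that only $|u|\le1$ matters. The cut-offs equal $1$ for
$1/Y\le s'\le Y$. For $s'>Y$, the terms with $c\ne0$ are negligible. Poisson summation
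replaces the sum over $b$ by a constant multiple of $|m|s'\phi'(u)$, with a negligible
error that decays in $s'$. The integral of $\phi'(u)$ is negligible with the cut-offs
and zero without them. The range $s'<1/Y$ is symmetric.

So the cut-offs may be removed, provided we integrate over $u$ first. With
$G(x)=\int\kappa(\cosh u+x)\nd u$, the pair $(a,d)$ contributes $|m|^{-1}$ times
\[
\int_0^\infty\Big(G(0)1_{s'>1}+\sum_{b\ne0}G\Big(\frac{|b|^2}{2|m|s'}\Big)\Big)
\frac{\nd s'}{s'}=G_0-G(0)\log|m| .
\]
The substitution $s'\mapsto s'/|m|$ shows that $G_0$ is independent of $m$.

This proves the formula with $\tau(m)|m|^{-1}(B_0-B_1\log|m|)$ in place of $\SP_2(m)$,
where $B_0$ and $B_1$ do not depend on $m$. For $m=1,2$, the sum over $n$ is
$\la T^2$. Comparing with \eqref{LQ2} for these two values determines $B_0$ and $B_1$
up to $O(MT^{2-\ve/2})$, and the proposition follows.
\end{proof}

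\section{The Twisted Second Moment}

We now prove Theorem \ref{thm:moment}. The error terms in Proposition \ref{prop:setup}
are acceptable, since $ZT^{5/3}\le T^{35/12}$. In the off-diagonal term, split the two
variables into dyadic ranges. We obtain coefficients
\begin{equation}\label{eq:y}
y(m)=\sum_{m_1m_2=m}a_{m_1}b_{m_2},
\end{equation}
supported on $|m|\asymp R\ll Z$, with new bounded $a,b$ supported on dyadic ranges of
norm at most $Z$. By the symmetry $\Phi(z)=\Phi(1-z)$, the off-diagonal term is a sum
of $\la1$ expressions $R^{-2}T^2U^{1/2}\SO_U$. Here $1\le U\ll R$ and
\[
\SO_U=\sum_{n_1+n_2=m}y(m)\tau(n_1)\tau(n_2)W_U(n_1/m).
\]
It suffices to prove that
\begin{equation}\label{eq:goal}
\SO_U\la R^2TU^{-1/2}\,T^{-\eta/2}.
\end{equation}

Lemmas \ref{lem:count} and \ref{lem:Phi} (1) give
$\SO_U\la R^2U^{-1}(1+R^2/(T\sqrt U))$. This proves \eqref{eq:goal} unless
\[
U\le C_0:=T^\eta R^2/T^2,
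\]
which we now assume. Note that $C_0\le T^{1/2}$. Decompose $\tau(n_i)$ into blocks
$b_i$ of size $R_i$ and level $C_i$, where $R_1=R/U$ and $R_2=R$. Theorem
\ref{thm:moment} follows from the next two lemmas.

\begin{lem}[Minor arcs]\label{lem:minor}
The blocks with $C_1>C_0/U$ and $C_2>C_0$ satisfy \eqref{eq:goal}.
\end{lem}

\begin{lem}[Major arcs]\label{lem:major}
The blocks with $C_1\le C_0/U$ or $C_2\le C_0$ satisfy \eqref{eq:goal}.
\end{lem}

\subsection{Proof of Lemma \ref{lem:minor}}
By Lemma \ref{lem:Phi}, we may choose $K=T^{1-O(\ve)}U^{-1/2}$ so that the arguments
of $n_1$, $n_2$ and $m$ differ by at most $1/(2K)$. Average over $\theta$ a smooth
cut-off to $|\arg(me^{-i\theta})|\le1/(2K)$. The factors
$V(K\arg(n_ie^{-i\theta}))$ may then be inserted at no cost.

Now $n_1$ and $m$ lie in boxes of dimensions $R_1\times R_1/K$ and $R\times R/K$. By
Lemma \ref{lem:Phi} (2), on these boxes $W_U(n_1/m)$ is an integral of additive
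characters in $(n_1,m)$ against a measure of mass $\la1$. These characters only twist
$y$ and translate the variable $\alpha$ in $S_{b_1}$. Detect $n_1+n_2=m$ by an
integral over $\alpha\in\BC/\frO$, and apply H\"older's inequality with exponents
$2,4,4$. The contribution to $\SO_U$ is
\[
\la K\,\frac{RR_1R_2}{K^{3/2}}\,\|S_{b_1}\|_4\|S_{b_2}\|_4
=R^2K\big(U^{-2}\mathfrak m_1\mathfrak m_2\big)^{1/4},
\]
where $\mathfrak m_i=\varpi_i\|S_{b_i}\|_4^4$ and $\varpi_i=R_i^2/K^3$. So it is enough
to show that $\mathfrak m_1\la T^{-\eta}$ and $\mathfrak m_2\la U^2T^{-\eta}$.

Let $H_i=R_i/C_i$. If $H_i\ge(T/U)^{1/2}$, we use Proposition \ref{prop:sector} (1).
For $i=1$, its three terms are $\la T^{-2\eta}$, $R^2T^{-5/2}$ and $RT^{-2}$
respectively. For $i=2$, these bounds increase by a factor of at most $U^2$. Since
$R^2\ll T^{5/2-2\delta}$, this suffices.

If $H_i<(T/U)^{1/2}$, we use Proposition \ref{prop:sector} (2). We have
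$D\le T^{2/5}$, $\varpi_1\la T^{-1/2}$ and $\varpi_2=U^2\varpi_1$. This gives
$\mathfrak m_1\la T^{-1/20}$ when $i=1$, and $\mathfrak m_2\la U^2T^{-1/20}$ when
$i=2$. \qed

\subsection{Proof of Lemma \ref{lem:major}}
We first prove a bilinear estimate. Let $1\le U\le C_0$ and $K=T\sqrt U$. Let $y$ be as
in \eqref{eq:y}, and let $b$ be a block of size $R'$. We claim that
\begin{multline}\label{eq:major}
\sum_{\RN(d)\ll C_0/U}\ \sum_{0<|l|\la K}\int_{|t|\la U}
\Big|\sum_{m\equiv n\ (d)}y(m)b(n)\chi_l(n/m)\RN(n/m)^{-it}\Big|\nd t\\
\la RR'K^2T^{-\delta/3}.
\end{multline}

Extract $g=(m,d)=(n,d)$, and detect the congruence by characters modulo $d/g$. Each is
induced from a primitive $\chi$ of conductor $\mathfrak f$, where
$d/g=\mathfrak fq$. Since $b$ is invariant under units, only Hecke characters
$\psi=\chi\chi_l$ survive. Place $\RN(\mathfrak f)$ in a dyadic range $\asymp C$, and
apply Lemma \ref{lem:blockL}. The left side of \eqref{eq:major} is
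\[
\la\sum_{(g),(q)}\sum_{C}\frac{RR'}{\RN(gq)\,C}\,\mathfrak B,\qquad
\mathfrak B=\big\langle|P|\,|L(\tfrac12+it',\psi)|^2\big\rangle ,
\]
where
\[
P=\frac{|g|}R\sum_{(m,q)=1}y(gm)\bar\psi(m)\RN(m)^{it}.
\]
Here $t'-t$ is a fixed shift of size at most $T^\ve$, and the ranges in
$\langle\,\cdot\,\rangle$ are enlarged by $T^{O(\ve)}$. Moreover,
\begin{equation}\label{eq:sizes}
C,\ \RN(g),\ \RN(q)\ll C_0/U=T^\eta R^2/K^2 .
\end{equation}
It remains to show that $\mathfrak B\la CK^2T^{-\delta/3}$.

\emph{The case $C^4U^3\le KT^{-\delta}$.} In \eqref{eq:y} put $g_1=(m_1,g)$. The
condition $g\mid m_1m_2$ becomes $g/g_1\mid m_2$. So $P$ is a sum of $\la1$ products of
two normalized Dirichlet polynomials, each supported on norms at most $Z$. By Cauchy's
inequality, Lemma \ref{lem:sieve} (1) and \eqref{eq:weyl},
\[
\frac{\mathfrak B}{CK^2}\la\frac{\SF+CZ}{(CK^2)^{2/3}}
=\Big(\frac{C^4U^3}K\Big)^{1/3}+\frac{ZC^{1/3}}{K^{4/3}}
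\le T^{-\delta/3}+\frac Z{K^{5/4}}\ll T^{-\delta/3}.
\]

\emph{The case $C^4U^3>KT^{-\delta}$.} By \eqref{eq:sizes} and
$R^4\ll T^{5-4\delta}$, we have $K|g|/R\ll T^{\eta/2}$ and $C^3KU\ll R^2$. So Lemma
\ref{lem:sieve} (3) gives $\langle|P|^2\rangle\la T^\eta R^2$. By Cauchy's inequality
and Proposition \ref{prop:fourth},
\begin{align*}
\Big(\frac{\mathfrak B}{CK^2}\Big)^2
&\la T^\eta R^2\Big(\frac{U^{2/3}}{C^{2/3}K^{7/3}}+\frac{CU}{K^3}\Big)\\
&\ll T^{\eta+\delta/6}\frac{R^2U^{7/6}}{K^{5/2}}+T^{2\eta}\frac{R^4U}{K^5}
\ll T^{-\delta}.
\end{align*}
This proves \eqref{eq:major}.

Now suppose that $C_1\le C_0/U$. Open $b_1$ by \eqref{eq:open} and put $n=n_2$, so that
$m\equiv n\ (d)$. Regard the weight $\beta_d(|m-n|/R_1)W_U(1-n/m)$ as a function of
$\log|m|$, $\log|n/m|$ and $\arg(n/m)$, and expand it by Fourier inversion. The
characters of $\log|m|$ are absorbed into $y$ and preserve the shape \eqref{eq:y}.

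By Lemma \ref{lem:Phi} (2), the coefficient of $\chi_l(n/m)\RN(n/m)^{-it}$ is
$\la T^{-1}U^{-3/2}$, uniformly in $d$. It is negligible unless $l\la T\sqrt U$ and
$t\la U$. By \eqref{eq:major}, the terms with $l\ne0$ contribute
$\la R^2TU^{-1/2}T^{-\delta/3}$. The term $l=0$ is the angular mean of the weight. It
is $\la T^{-2}U^{-1/2}$ by Lemma \ref{lem:Phi} (3), and it is supported on
$\la R^4/U$ triples $(m,n,d)$. So it contributes $\la R^4T^{-2}U^{-3/2}$, which is
acceptable.

If $C_2\le C_0$, open $b_2$ instead and put $n=n_1$. The Fourier coefficients are now
$\la T^{-1}U^{1/2}$, and they are negligible unless $l\la T$ and $t\la1$. Apply
\eqref{eq:major} with $1$ in place of $U$ and with $R'=R/U$. The terms with $l\neq0$
again contribute $\la R^2TU^{-1/2}T^{-\delta/3}$. The term $l=0$ is
$\la T^{-2}U^{1/2}$ on $\la R^4/U^2$ triples, which gives the same bound as before.
\qed

\section{Non-vanishing}

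We deduce Theorem \ref{thm:nv} by the mollification method of \cite{IS,KMV}. Let
$Z=T^{5/4-\delta}$ and $\ell=\log Z$. Put $\mathfrak M_f=\sum_{(m)}x_m\lambda_f(m)/|m|$,
where
\[
x_m=\mu(m)\prod_{\mathfrak p\mid m}\Big(1+\frac1{\RN(\mathfrak p)}\Big)^{-1}
\cdot\frac1{2\pi i}\int_{(1)}\Big(\frac Z{\RN(m)}\Big)^s\frac{\nd s}{s^3}.
\]
Then $x_m\ll\ell^2$, and $x_m=0$ for $\RN(m)>Z$. The Dirichlet series of the arithmetic
factor at $1+s$ is $E_1(s)/\zeta_F(1+s)$, where $E_1$ is a bounded Euler product for
$\Re s>-\frac1{10}$ and $E_1(0)=\zeta_F(2)$. By \eqref{LQ1},
\begin{equation}\label{eq:m1}
\sumh_f k(t_f)L(\tfrac12,f)\mathfrak M_f\sim2\SW\zeta_F(2)\ell/\gamma_1 .
\end{equation}
By the Hecke relations, and Theorem \ref{thm:moment} applied for each $d$,
\[
\sumh_f k(t_f)L(\tfrac12,f)^2\mathfrak M_f^2
=\sum_{(d),(m),(n)}\frac{x_{dm}x_{dn}}{\RN(d)|mn|}\,\SP_2(mn)+o(\SW).
\]
The sum on the right equals
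\[
\frac{4\SW}{(2\pi i)^2}\iint\frac{Z^{s_1+s_2}}{(s_1s_2)^3}
\Big(\gamma_1\log T^2+\gamma_0'+\frac{\gamma_1}2\partial_u\Big)
D(s_1,s_2,u)\Big|_{u=0}\nd s_1\nd s_2,
\]
where
\[
D(s_1,s_2,u)=\frac{E_2(s_1,s_2,u)\,\zeta_F(1+s_1+s_2)}
{\zeta_F(1+s_1+u)^2\,\zeta_F(1+s_2+u)^2}.
\]
The Euler product $E_2$ is bounded when all real parts exceed $-\frac1{10}$. At the
origin, the Euler factor of $D$ at a prime of norm $p$ is $p(p-1)/(p+1)^2$. Hence
$E_2(0,0,0)=\zeta_F(2)^2$.

Take the contours $\Re s_i=1/\ell$, and rescale the $s_i$ by $\ell$. The classical
bounds for $1/\zeta_F$ and its derivative near the line $\Re s=1$ allow us to replace
$D$ by its leading term
\[
\zeta_F(2)^2\gamma_1^{-3}\,\frac{(s_1+u)^2(s_2+u)^2}{s_1+s_2},
\]
with a relative error $o(1)$. The integrals of $Z^{s_1+s_2}$ against
$1/(s_1s_2(s_1+s_2))$ and $1/(s_1s_2)^2$ are $\ell$ and $\ell^2$. Thus
\begin{equation}\label{eq:m2}
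\sumh_f k(t_f)L(\tfrac12,f)^2\mathfrak M_f^2
\sim4\SW\zeta_F(2)^2\gamma_1^{-2}\,\ell\,(\ell+\log T^2).
\end{equation}
By \eqref{eq:m1}, \eqref{eq:m2} and Cauchy's inequality,
\begin{equation}\label{eq:smooth}
\sumh_{L(\frac12,f)\ne0}k(t_f)\ge\Big(\frac{\ell}{\ell+\log T^2}+o(1)\Big)\SW
=\Big(\frac{5-4\delta}{13-4\delta}+o(1)\Big)\sumh_fk(t_f).
\end{equation}

Finally, we remove the smooth weight by averaging over its centre, as in
\cite[\S5]{LQ}. Let $T^{1-\ve/2}\le\Pi\le T/3$. Apply \eqref{eq:smooth} with $T'$ in
place of $T$, and integrate over $|T'-T|\le\Pi$ against
$\mathrm dT'/(\sqrt\pi\,T'^{1-\ve})$. The resulting weight is bounded. It equals
$1+o(1)$ for $|t_f-T|\le\Pi-MT^{\ve/4}$, and it is negligible for
$|t_f-T|\ge\Pi+MT^{\ve/4}$. Since $\SM_0(1)\sim\SW$, the two transition ranges have
harmonic mass $O(MT^{2+\ve/4})$, while the whole interval has mass $\asymp\Pi T^2$.
As $\delta$ is arbitrary, Theorem \ref{thm:nv} follows. \qed

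\begin{thebibliography}{GGG}

\bibitem[BD]{BD} J.~Bourgain and C.~Demeter. The proof of the $l^2$ decoupling
conjecture. \emph{Ann. of Math. (2)}, 182:351--389, 2015.

\bibitem[BHS]{BHS} O.~Balkanova, B.~Huang, and A.~S\"odergren. Non-vanishing of Maass
form $L$-functions at the central point. \emph{Proc. Amer. Math. Soc.},
149:509--523, 2021.

\bibitem[EGM]{EGM} J.~Elstrodt, F.~Grunewald, and J.~Mennicke. \emph{Groups Acting on
Hyperbolic Space}. Springer, 1998.

\bibitem[Gal]{Gal} P.~X. Gallagher. A large sieve density estimate near $\sigma=1$.
\emph{Invent. Math.}, 11:329--339, 1970.

\bibitem[GGG]{GGG} S.~Gan, S.~Guo, L.~Guth, T.~L.~J. Harris, D.~Maldague, and H.~Wang.
On restricted projections to planes in $\BR^3$. arXiv:2207.13844.

\bibitem[IK]{IK} H.~Iwaniec and E.~Kowalski. \emph{Analytic Number Theory}. Amer. Math.
Soc., 2004.

\bibitem[IS]{IS} H.~Iwaniec and P.~Sarnak. The non-vanishing of central values of
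automorphic $L$-functions and Landau--Siegel zeros. \emph{Israel J. Math.},
120:155--177, 2000.

\bibitem[KMV]{KMV} E.~Kowalski, P.~Michel, and J.~VanderKam. Non-vanishing of high
derivatives of automorphic $L$-functions at the center of the critical strip.
\emph{J. Reine Angew. Math.}, 526:1--34, 2000.

\bibitem[Liu]{Liu} S.~Liu. Nonvanishing of central $L$-values of Maass forms.
\emph{Adv. Math.}, 332:403--437, 2018.

\bibitem[LMW]{LMW} E.~Lindenstrauss, A.~Mohammadi, and Z.~Wang. Effective
equidistribution for some one parameter unipotent flows. arXiv:2211.11099.

\bibitem[LQ]{LQ} S.-C. Liu and Z.~Qi. Moments of central $L$-values for Maass forms
over imaginary quadratic fields. \emph{Trans. Amer. Math. Soc.}, 375:3381--3410, 2022.

\bibitem[Qi]{Qi} Z.~Qi. On the Hankel transform of Bessel functions on complex numbers
and explicit spectral formulae over the Gaussian field. arXiv:2310.19480.

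\bibitem[RR]{RR} D.~Ramakrishnan and J.~Rogawski. Average values of modular $L$-series
via the relative trace formula. \emph{Pure Appl. Math. Q.}, 1:701--735, 2005.

\bibitem[Sar]{Sar} P.~Sarnak. Fourth moments of Gr\"ossencharakteren zeta functions.
\emph{Comm. Pure Appl. Math.}, 38:167--178, 1985.

\bibitem[S\"oh]{Soh} P.~S\"ohne. On an upper bound for Hecke zeta-functions with
Gr\"o\ss encharacters. \emph{J. Number Theory}, 66:225--250, 1997.

\bibitem[Wol]{Wolff} T.~Wolff. Local smoothing type estimates on $L^p$ for large $p$.
\emph{Geom. Funct. Anal.}, 10:1237--1288, 2000.

\bibitem[Wu]{Wu} H.~Wu. Burgess-like subconvexity for $\mathrm{GL}_1$.
\emph{Compos. Math.}, 155:1457--1499, 2019.

\end{thebibliography}
\end{document}
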